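\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage{fullpage,times}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Generalized Principal-Agency with Many Agents:\\ Exact Incentives in Polynomial Time}
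\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{GHWX} gave a polynomial-time algorithm for a principal with a convex strategy space who faces one agent with a hidden type and a hidden action. They asked for an extension to many agents. We give one for $n$ agents with independent types and no externalities. The principal's reward may depend jointly on all types and actions, and her recommendations may be subject to a downward-closed constraint. Given a demand oracle, we obtain a mechanism that is \emph{exactly} Bayesian incentive compatible, always feasible, and within $\epsilon$ of optimal. It runs in time polynomial in $n$, $1/\epsilon$ and the size of each agent's own problem, and it needs no monetary transfers. Earlier algorithms for multi-agent contracts, persuasion and multi-task assignment enumerate the type profiles, of which there are exponentially many. We get approximation schemes for supermodular rewards and for task assignment, and the optimal ratio $1-1/e$ for monotone submodular rewards.

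We also rule out the natural strengthenings. Exponential precision, correlated types and externalities each make the problem \#P-hard. With dominant strategies in place of Bayesian incentives, any approximation is PSPACE-hard. For one agent with polyhedral data, we compute the optimal value exactly and decide whether it is attained, which repairs a gap in the original algorithm.
\end{abstract}

\section{Introduction}

A principal who hires, informs or directs other people usually faces both \emph{adverse selection} and \emph{moral hazard}: she knows neither their preferences nor what they will do. \citet{Myerson} treated the two together, for any number of agents, and observed that the finite problem is a linear program. That program has a variable for every profile of types and actions, so its size is exponential in the number of agents.

\citet{GHWX} developed the algorithmic theory for a single agent. Their principal has a convex strategy space, which lets one model cover contracts, persuasion and Stackelberg games. Their main theorem (Theorem~2 there) computes an optimal mechanism in time polynomial in the numbers of types and actions and in the dimension. They close by asking for comparable general results for many agents, for instance under submodular utilities.

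The difficulty is to keep incentives exact. An agent's incentives depend on an average over exponentially many profiles of the other agents' types. Sampling estimates this average, but it only yields approximate incentive compatibility. In an auction the error can be paid away. In persuasion there is no money, and in a contract a change of payments can change the hidden action. We remove the error by planting the real outcome in a table of simulated outcomes. Conditional on the frequencies in the table, the agent's lottery is known exactly and can be corrected exactly. The distribution of the table does not depend on his report, so he cannot manipulate the correction.

\subsection{Organization \& Contributions}

Section~\ref{sec:setup} presents the model and sharpens the single-agent theorem (Theorem~\ref{thm:single}). Section~\ref{sec:opt} proves our main result, Theorem~\ref{thm:main}. It reduces the $n$-agent problem to single-agent problems and demand queries, with additive loss $\epsilon$ and no loss in incentives or feasibility. Section~\ref{sec:special} applies it to contracts, persuasion and task assignment.

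Ideally, the single-agent theorem would extend with no loss in precision, to arbitrary priors and utilities, and with dominant-strategy incentives. Section~\ref{sec:hard} shows that each of these extensions is intractable (Theorems~\ref{thm:pspace} and~\ref{thm:sharp}). In particular, there is a class of instances on which the Bayesian problem has a fully polynomial additive approximation scheme, while the dominant-strategy problem is PSPACE-hard to approximate.

\subsection{Related Work}

\noindent\textbf{Contract Design.}
\citet{CMGmenus} compute near-optimal randomized menus for one agent and show that an optimum need not exist. \citet{CMGmulti} treat many agents with individual outcomes, under supermodular and submodular rewards, and \citet{CBCG} treat joint outcomes. Both work with an explicit list of type profiles. The closest recent work is that of \citet{BCM}, who assign tasks to agents with independent types. They solve the problem for one task and any number of agents. For several tasks, their approximation scheme needs a constant number of agents. Corollary~\ref{cor:tasks} removes that restriction, with running time polynomial in $1/\epsilon$ where theirs is polynomial in $\log(1/\epsilon)$.

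\head{Bayesian Persuasion.}
For known receivers without externalities, \citet{DX17} show that private persuasion is equivalent to maximizing the sender's utility plus an additive function. \citet{CMGpers} add type reporting for receivers with two actions, in time polynomial in the support of the joint prior. That paper and \citet{CMGmulti} allow correlated types and obtain dominant-strategy truthfulness, so their results and ours do not contain one another. Section~\ref{sec:hard} shows that, in the general model, neither feature can be kept once the support is exponential.

\head{Reductions in Mechanism Design.}
Optimizing over interim rules with a virtual-welfare oracle or single-agent subroutines goes back to \citet{CDW} and \citet{AFHHM}. \citet{BGM} do this by online learning, and our pricing phase follows that line. Hiding a real input among independent replicas is an idea of \citet{HKM}, which \citet{DX16} use for approximately incentive compatible persuasion. \citet{DHKN} and \citet{COVZ} achieve exact Bayesian incentive compatibility from samples, using quasi-linear payments and Bernoulli factories, in models without hidden actions. \citet{BMMP} thin allocations with a Bernoulli factory to meet prescribed interim probabilities, and obtain constant-factor approximations for auctions. Our correction phase applies replicas to the \emph{output} of the mechanism, and uses neither payments nor factories.

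\section{The Generalized Principal-Agent Problem with Many Agents}\label{sec:setup}

\subsection{Problem Setting}

Agent $i\in[n]$ has a finite action set $\cA_i$ and a private type $\theta_i\sim f_i$ from a finite set $\Theta_i$. The principal privately observes a state $\omega\sim\mu$ from a finite set $\Omega$. These variables are independent and have full support.

The principal privately recommends an action $a_i$ to agent $i$ and shows him a strategy $x_i\in\cX_{i,a_i}$, where each $\cX_{i,a}\subseteq\RR^d$ is closed and convex. The profile $a=(a_1,\dots,a_n)$ of recommendations must belong to a set $\cF\subseteq\prod_i\cA_i$. An agent who then takes action $b$ receives $V_i(x_i,b;\theta_i)$, an affine function of $x_i$. When the agents obey, the principal receives
\[
R(a;\theta,\omega)+\sum_{i}U_i(x_i,a_i;\theta_i).
\]
Here $U_i$ is concave in $x_i$, and the joint reward $R$ is an arbitrary function with values in $[0,1]$.

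The state is needed for persuasion, where a strategy announces a posterior. We let $\beta_i(x)\in\Delta(\Omega)$ be the posterior announced by $x$, with $\beta_i$ affine. In the other applications $\Omega$ is a singleton.

\head{The Coordination Mechanism.}
A direct mechanism maps the reports and the state to a finitely supported lottery over permitted tuples $(x_i,a_i)_{i\in[n]}$. Its \emph{interim rule} for agent $i$ is the distribution $M_i(x,a\mid t,\omega)$ of $(x_i,a_i)$ when he reports $t$, the state is $\omega$, and the others are truthful. Write $\E_t$ for expectation over $\omega\sim\mu$ and $(x,a)\sim M_i(\cdot\mid t,\omega)$. A rule $M_i$ is \emph{valid} if
\begin{align}
&\E_t\big[V_i(x,a;t)\big]\ \ge\ \E_{t'}\big[\max_{b\in\cA_i}V_i(x,b;t)\big] &&\forall t,t', \label{eq:ic}\\
&\E_t[x]\in\cC_{i,t} &&\forall t, \label{eq:supp}\\
&\mu(\omega)M_i(x,a\mid t,\omega)=\beta_i(x)(\omega)\sum_{\omega'}\mu(\omega')M_i(x,a\mid t,\omega') &&\forall t,\omega,x,a. \label{eq:belief}
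\end{align}
Condition~\eqref{eq:ic} is exact incentive compatibility, against lying and disobeying together. Condition~\eqref{eq:supp} is the supplemental constraint of \citet{GHWX}, for given convex sets $\cC_{i,t}$. Condition~\eqref{eq:belief} says that announced posteriors are correct.

Valid rules form a convex set, on which $u_i(M_i)=\sum_t f_i(t)\,\E_t[U_i(x,a;t)]$ is linear. A mechanism is valid if all its interim rules are. For $\alpha\in(0,1]$, let
\[
\OPT_\alpha=\sup_{\text{valid mechanisms}}\Big\{\alpha\,\E[R]+\sum_i u_i(M_i)\Big\},\qquad \OPT=\OPT_1 .
\]

\begin{assumption}\label{ass}
One of the following holds.
\begin{itemize}
\item \textup{(Unconstrained.)} $\cF=\prod_i\cA_i$, every agent has a valid rule, and each $u_i$ is bounded above on valid rules.
\item \textup{(Downward closed.)} Each $\cA_i$ contains a null action $\bot$. The set $\cF$ contains every profile with at most one non-null entry, and is closed under replacing entries by $\bot$. We are given valid idle rules $M_i^\bot$ that always recommend $\bot$ and have $u_i(M_i^\bot)=0$. The principal's utility is scaled so that $u_i\le1$ on valid rules.
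\end{itemize}
\end{assumption}

We call $c=(i,t,\omega)$ a \emph{cell} and $e=(i,t,\omega,a)$ an \emph{entry}. The number of entries is
\[
N=|\Omega|\sum_i|\Theta_i||\cA_i|.
\]
For a rule $M_i$, the vector $q(M_i)$ lists the probabilities $\sum_xM_i(x,a\mid t,\omega)$ over the entries of agent $i$. Our algorithms may draw exactly from explicit rational distributions. With fair coins alone, the time bounds hold in expectation.

\subsection{Warm-up: The Single-Agent Case}

By~\eqref{eq:belief}, a valid rule is determined by $\pi(x,a;t)=\sum_\omega\mu(\omega)M_i(x,a\mid t,\omega)$. The policies $\pi$ that arise are exactly those satisfying \eqref{eq:ic}, \eqref{eq:supp} and $\beta_i(\E_t[x])=\mu$. The last condition is another supplemental constraint. So for one agent we recover the model of \citet{GHWX}, except that the strategy set may depend on the recommendation.

An instance is \emph{polyhedral} if its data are rational, the sets $\cX_{i,a}$ and $\cC_{i,t}$ are explicit, possibly unbounded polyhedra, and each $U_i(\cdot,a;t)$ is the minimum of an explicit list of affine functions. All our applications are polyhedral.

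\begin{theorem}\label{thm:single}
For a polyhedral single-agent instance, one can in polynomial time decide whether a valid rule exists, compute $\sup u_i$ exactly, decide whether it is attained, and output an optimal rule if it is. Whenever the supremum is finite, a valid $\epsilon$-optimal rule can be found in time polynomial in the input size and $\log(1/\epsilon)$.
\end{theorem}

The proof is in Appendix~\ref{app:single}. It adds a pruning step to the convex program of \citet{GHWX}.

\begin{remark}
The pruning is needed. For unbounded strategy sets, \citet{GHWX} substitute $z=\pi x$ and replace the set of pairs $(\pi,z)$ by its closure. Take one type, actions $a,b$, strategies $x\ge0$ and $\cC=[0,1]$. Let $V(x,a)=1$, $V(x,b)=0$, $U(x,a)=0$ and $U(x,b)=x$. The agent never takes $b$, so the optimum is $0$. The closed program has value $1$, at $\pi_b=0$ and $z_b=1$. No feasible point has $\pi_b>0$, so their Algorithm~1 does not terminate here. Their argument for bounded strategy sets is unaffected.
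\end{remark}

A \emph{local solver} for agent $i$ takes a vector $p_i$, indexed by his entries, and an accuracy $\delta>0$. It returns an explicit valid rule that maximizes $u_i(M_i)+\ip{p_i}{q(M_i)}$ up to $\delta$. This is again a single-agent problem. Indeed, by~\eqref{eq:belief}, it amounts to adding the affine function $\sum_\omega p_{i,t,\omega,a}\,\beta_i(x)(\omega)/(f_i(t)\mu(\omega))$ to $U_i(x,a;t)$. Theorem~\ref{thm:single} therefore gives polynomial-time local solvers for polyhedral instances.

\section{The Near-Optimal Coordination Mechanism}\label{sec:opt}

We access $R$ and $\cF$ through a problem that involves no incentives and no uncertainty.

\begin{definition}[Demand Oracle]
An \emph{$\alpha$-demand oracle} takes $\theta$, $\omega$, rational prices $\rho_i(a_i)$ and $\delta>0$. It returns a possibly random $a\in\cF$ with
\[
\E\Big[R(a;\theta,\omega)-\sum_i\rho_i(a_i)\Big]\ \ge\ \max_{b\in\cF}\Big\{\alpha R(b;\theta,\omega)-\sum_i\rho_i(b_i)\Big\}-\delta .
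\]
It is \emph{efficient} if it runs in time polynomial in the input size and $1/\delta$.
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that we are given local solvers and an $\alpha$-demand oracle. For every $\epsilon\in(0,1)$, the mechanism constructed below is valid and has expected utility at least $\OPT_\alpha-\epsilon$. On any reports and state, it makes $\poly(N,1/\epsilon)$ calls to the solvers and the oracle, and takes polynomial additional time.

In particular, for polyhedral instances with an efficient oracle, the total time is polynomial in $n$, $\max_i|\Theta_i|$, $\max_i|\cA_i|$, $|\Omega|$, $d$, the bit length of the data and $1/\epsilon$.
\end{theorem}

The utility is averaged over the mechanism's own coins. Validity has no failure probability.

In the unconstrained case the oracle is also necessary. Given a demand query, consider the instance with one state, one type per agent, reward $R(\cdot;\theta,\omega)$, $V_i=0$ and $U_i=-\rho_i(a_i)$. Every lottery over profiles is valid, so a mechanism with utility at least $\OPT_\alpha-\delta$ answers the query.

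\subsection{Proof of Theorem~\ref{thm:main}}

The mechanism has two phases. The first finds valid single-agent rules, together with a joint rule for actions whose marginals nearly agree with them. The second removes the disagreement.

An \emph{action rule} $g$ is a randomized map from $(\theta,\omega)$ to $\cF$. Let $\mathsf R(g)$ be its expected reward, and define $y(g)\in[0,1]^N$ by
\[
y(g)_{i,t,\omega,a}=\Pr[\,g(\theta,\omega)_i=a\mid\theta_i=t,\ \omega\,].
\]
For a cell $c=(i,t,\omega)$, the block $y(g)_c$ is a distribution on $\cA_i$. We never compute it. We can sample from it by drawing $\theta_{-i}$ from the prior and running $g$.

Take $\epsilon$ rational and let $\delta=\epsilon/5$. In the unconstrained case set $\gamma=0$ and $K=1$. In the downward-closed case set $\gamma=\delta/(4n)$ and $K=1+2nN/\gamma$. In both cases let
\[
J=\lceil 2NK/\delta\rceil,\qquad T=J^2,\qquad \eta=K/J .
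\]

\head{Phase 1: Pricing.}
This phase reads neither the reports nor the state. Start with $p^1=0\in\RR^N$. For $s=1,\dots,T$:
\begin{enumerate}
\item Call each local solver with $p^s_i$ and accuracy $\delta/n$, obtaining $M_i^s$. Let $q^s=(q(M_i^s))_i$.
\item Let $g^s$ be the action rule that, on input $(\theta,\omega)$, calls the oracle with accuracy $\delta$ and prices $\rho_i(a)=p^s_{i,\theta_i,\omega,a}/(f_i(\theta_i)\mu(\omega))$. Let $y^s=y(g^s)$.
\item For each cell $c$, draw one action from $y^s_c$ and one from $q^s_c$. Let $v^s_c$ be the indicator vector of the first minus that of the second.
\item Let $p^{s+1}$ be the projection of $p^s+\eta v^s$ onto $[0,K]^N$.
\end{enumerate}
Let $\bar g,\bar M_i,\bar y,\bar q$ be the uniform averages over the $T$ rounds. Each $\bar M_i$ is valid by convexity. The remaining disagreement, in total variation distance, is
\[
D=\sum_c\TV(\bar y_c,\bar q_c)=\sum_e(\bar y_e-\bar q_e)^+ .
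\]

\begin{lemma}\label{lm:pricing}
$\E\big[\mathsf R(\bar g)+\sum_iu_i(\bar M_i)-KD\big]\ge\OPT_\alpha-3\delta$.
\end{lemma}

\begin{proof}
Take any valid mechanism, with action rule $g^*$ and interim rules $M_i^*$. Then $y(g^*)=(q(M_i^*))_i$; call this vector $q^*$. At the prices of round $s$, any action rule $g$ pays $\ip{p^s}{y(g)}$ in expectation. The guarantees of the oracle and the solvers therefore give
\begin{align*}
\mathsf R(g^s)-\ip{p^s}{y^s}&\ge\alpha\mathsf R(g^*)-\ip{p^s}{q^*}-\delta,\\
\textstyle\sum_iu_i(M_i^s)+\ip{p^s}{q^s}&\ge\textstyle\sum_iu_i(M_i^*)+\ip{p^s}{q^*}-\delta .
\end{align*}
Add these and take the supremum over valid mechanisms:
\begin{equation}\label{eq:round}
\ip{p^s}{y^s-q^s}\le\mathsf R(g^s)+\sum_iu_i(M_i^s)-\OPT_\alpha+2\delta .
\end{equation}

Next we use the gradient argument of \citet{Zinkevich}. Since $v^s\in\{-1,0,1\}^N$, every $p\in[0,K]^N$ satisfies
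$\|p^{s+1}-p\|_2^2\le\|p^s-p\|_2^2-2\eta\ip{p-p^s}{v^s}+\eta^2N$.
Summing over $s$ gives
\[
\frac1T\sum_s\ip{p-p^s}{v^s}\le\frac{NK^2}{2\eta T}+\frac{\eta N}{2}=\frac{NK}{J}.
\]
Let $\bar v$ be the average of the $v^s$. Maximizing over $p$ yields $K\sum_e\bar v_e^{\,+}\le\frac1T\sum_s\ip{p^s}{v^s}+NK/J$.

Conditional on the earlier rounds, $v^s$ has mean $y^s-q^s$, and each coordinate has variance at most $1$. Martingale differences are orthogonal, so $\E\|\bar v-(\bar y-\bar q)\|_1\le N/\sqrt T=N/J$. Hence
\[
K\,\E[D]\le\frac1T\sum_s\E\ip{p^s}{y^s-q^s}+\frac{2NK}{J}.
\]
Now apply~\eqref{eq:round} and $2NK/J\le\delta$.
\end{proof}

\head{Phase 2: Exact Correction.}
Fix the outcome of Phase~1, and define an action rule $g$ as follows. With probability $1-\gamma$ it runs $\bar g$. With probability $\gamma$ it picks a uniformly random entry $(i,t,\omega,a)$, recommends $a$ to agent $i$, and recommends $\bot$ to everyone else. Write $y=y(g)$.

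Given the real reports $\theta$ and state $\omega$, draw a tentative profile $a\sim g(\theta,\omega)$. Then do the following for each agent $i$, with fresh randomness. Here $c=(i,\theta_i,\omega)$ is his real cell.
\begin{enumerate}
\item \emph{Build the table.} For every cell $c'\ne c$ of agent $i$, draw $T$ independent samples from $y_{c'}$. For the cell $c$, draw $T-1$ samples from $y_c$ and add the tentative action $a_i$. Let $\hat y_i$ list the empirical frequencies in all his cells.
\item \emph{Choose the target.} In the unconstrained case, set $\lambda_i=1$ and $M_i'=\bar M_i$. Otherwise let $\lambda_i$ be the largest number in $[0,1]$ such that $\lambda_i\bar q_e\le\hat y_e$ for all entries $e$ of agent $i$, and set $M_i'=\lambda_i\bar M_i+(1-\lambda_i)M_i^\bot$. Write $q'=q(M_i')$.
\item \emph{Correct the action.} Keep $a_i'=a_i$ with probability $\min\{1,q'_c(a_i)/\hat y_c(a_i)\}$. Otherwise draw $a_i'$ with probabilities proportional to $(q'_c-\hat y_c)^+$.
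\item \emph{Choose the strategy.} Draw $x_i$ from $M_i'(\cdot\mid\theta_i,\omega)$ conditioned on the action $a_i'$. Output $(x_i,a_i')$.
\end{enumerate}

\begin{lemma}\label{lm:exact}
For every outcome of Phase~1, the profile $a'$ always lies in $\cF$, and the interim rule of agent $i$ is the valid rule $\E[M_i']$.
\end{lemma}

\begin{proof}
Feasibility needs proof only in the downward-closed case. There $q'_c(b)=\lambda_i\bar q_c(b)\le\hat y_c(b)$ for every $b\ne\bot$. So Step~3 can only replace entries of $a\in\cF$ by $\bot$.

Now fix agent $i$'s report and the state, and let the others be truthful. By independence their types follow the prior. So $a_i$ has distribution $y_c$ and is independent of the fresh samples. Every cell $c'$ of the table, including the real one, thus holds $T$ independent samples from $y_{c'}$, and different cells are independent. This has two consequences:
\begin{itemize}
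\item[(i)] the distribution of $\hat y_i$ depends on neither the report nor the state;
\item[(ii)] conditional on $\hat y_i$, the action $a_i$ has distribution exactly $\hat y_c$, because the $T$ samples in cell $c$ are exchangeable.
\end{itemize}
The target $M_i'$ is a function of $\hat y_i$ alone. Condition on $\hat y_i$. By (ii), Step~3 keeps action $b$ with probability $\min\{\hat y_c(b),q'_c(b)\}$. It redraws with probability $\TV(\hat y_c,q'_c)$, and so reaches $b$ by redrawing with probability $(q'_c(b)-\hat y_c(b))^+$. Hence $a_i'\sim q'_c$, and $(x_i,a_i')\sim M_i'(\cdot\mid\theta_i,\omega)$.

By (i), averaging over $\hat y_i$ uses the same weights for every report and state. The interim rule is therefore the convex combination $\E[M_i']$ of valid rules.
\end{proof}

\begin{lemma}\label{lm:loss}
For every outcome of Phase~1, the principal's expected utility is at least
\[
\mathsf R(\bar g)+\sum_iu_i(\bar M_i)-KD-2\delta .
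\]
\end{lemma}

\begin{proof}
Let $Z=\sum_e|\hat y_e-y_e|$ and $\Lambda=\sum_i(1-\lambda_i)$. Each $\hat y_e$ is an average of $T$ independent indicators with mean $y_e$. So $\E[Z]\le N/\sqrt T\le\delta/K$.

In the real cell $c$ of agent $i$, the triangle inequality gives
\[
\TV(\hat y_c,q'_c)\le\TV(\hat y_c,y_c)+\gamma+\TV(\bar y_c,\bar q_c)+(1-\lambda_i).
\]
Summing over agents, $\Pr[a'\ne a]\le\E[Z]+n\gamma+D+\E[\Lambda]$. Since $R\in[0,1]$, the expected reward is at least $\mathsf R(\bar g)-\gamma-\Pr[a'\ne a]$.

By Lemma~\ref{lm:exact}, the rest of the utility is $\sum_i\E[\lambda_i]\,u_i(\bar M_i)$. This is at least $\sum_iu_i(\bar M_i)-\E[\Lambda]$, because either $\lambda_i=1$ or $u_i\le1$. The loss relative to $\mathsf R(\bar g)+\sum_iu_i(\bar M_i)$ is thus at most
\begin{equation}\label{eq:loss}
(n+1)\gamma+D+\E[Z]+2\E[\Lambda].
\end{equation}
In the unconstrained case $\gamma=\Lambda=0$, and we are done.

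In the downward-closed case, every entry satisfies
\[
\hat y_e\ \ge\ (1-\gamma)\bar y_e+\gamma/N-Z\ \ge\ (1-\gamma)\bar q_e+\gamma/N-D-Z .
\]
So $\lambda_i\ge1-\gamma$ whenever $D+Z\le\gamma/N$. It follows that $1-\lambda_i\le\gamma+(N/\gamma)(D+Z)$ always holds. Thus~\eqref{eq:loss} is at most $(3n+1)\gamma+K(D+\E[Z])\le KD+2\delta$.
\end{proof}

\head{Correctness and Time Complexity.}
By Lemma~\ref{lm:exact}, the mechanism is valid conditional on Phase~1, and hence valid. By Lemmas~\ref{lm:pricing} and~\ref{lm:loss}, its expected utility is at least $\OPT_\alpha-5\delta=\OPT_\alpha-\epsilon$.

It makes $nT$ solver calls and $O(NT)$ oracle calls, where $T=\poly(N,1/\epsilon)$. Every coordinate of every $p^s$ is a multiple of $K/J$ in $[0,K]$, so bit lengths do not grow from round to round. Each $\bar M_i$ is an average of $T$ explicit rules, and the remaining work is arithmetic on these rules and the tables. This proves Theorem~\ref{thm:main}. \qed

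\head{Final Remarks.}
Phase~1 can be run once and its outcome published, since Lemma~\ref{lm:exact} holds for every outcome. The proof uses the affinity of $V_i$ and the concavity of $U_i$ only through the local solvers. Any other tractable single-agent model therefore extends to many agents in the same way.

\section{Notable Special Cases}\label{sec:special}

Table~\ref{tab} compares the applications below with earlier algorithms.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|p{3.1cm}|p{5.8cm}|p{5.8cm}|}\hline
Setting & Earlier algorithms & This paper (independent types)\\\hline
General model & One agent \citep{GHWX} & $n$ agents, given a demand oracle\\\hline
Contracts with individual outcomes & Polynomial in the number of type profiles \citep{CMGmulti} & Polynomial in $n$\\\hline
Persuasion with type reporting & Two actions, polynomial in the number of type profiles \citep{CMGpers} & Any number of actions, polynomial in $n$\\\hline
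Task assignment & One task, or $O(1)$ agents \citep{BCM} & Any numbers of tasks and agents\\\hline
\end{tabular}
\caption{Our mechanisms are exactly Bayesian incentive compatible and take time polynomial in $1/\epsilon$.}\label{tab}
\end{table}

\subsection{Contracts and Persuasion: Cases with Joint Rewards}

In contract design with individual outcomes, an agent of type $t$ pays a cost $c^t_{i,a}$ for action $a$ and produces an outcome with distribution $P^t_{i,a}$. We take $\cX_{i,a}=\RR^d_+$, $V_i=P^t_{i,a}\cdot x-c^t_{i,a}$ and $U_i=-P^t_{i,a}\cdot x$. The reward $R$ is the expected value of the outcome profile.

In private persuasion, $\cX_{i,a}=\Delta(\Omega)$, $\beta_i$ is the identity, and $V_i$ is the receiver's expected payoff under the posterior $x$. We take $U_i=0$ and let $R$ be the sender's payoff. Both models are unconstrained and polyhedral.

\begin{corollary}\label{cor:rewards}
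Consider unconstrained polyhedral instances satisfying Assumption~\ref{ass}, with value queries to the reward. In time polynomial in the input size and $1/\epsilon$, one can execute a valid mechanism with utility at least
\begin{enumerate}
\item $\OPT-\epsilon$, if each $R(\cdot;\theta,\omega)$ is supermodular with respect to given total orders on the sets $\cA_i$;
\item $\OPT-\epsilon$, if actions are binary and each $R(\cdot;\theta,\omega)$ depends only on $\sum_ia_i$;
\item $\OPT_{1-1/e}-\epsilon$, if $R(a;\theta,\omega)=G_{\theta,\omega}(\{(i,a_i):i\in[n]\})$ for nonnegative monotone submodular set functions $G_{\theta,\omega}$ that we can query.
\end{enumerate}
The constant $1-1/e$ cannot be improved unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

\begin{proof}
We supply the oracles. In case~1, a demand query is submodular minimization over a product of chains, which takes polynomial time \citep{GLS}. In case~2, sort the differences $\rho_i(1)-\rho_i(0)$ and try every value of $\sum_ia_i$.

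In case~3 we use the following result of \citet{SVW}. Let $G$ be nonnegative, monotone and submodular, let $\ell$ be linear, and let $\nu=\max_j\max\{G(\{j\}),|\ell(j)|\}$. Given a matroid, in time polynomial in its size and $1/\delta'$, one can find with high probability a base $S$ such that
\[
G(S)+\ell(S)\ge(1-1/e)G(S')+\ell(S')-O(\delta')\nu\quad\text{for every base }S'.
\]
Shift the prices so that each agent has a free action and no negative price. Delete actions priced above $1$, since a profile that uses one is worse than a free profile. Profiles are now the bases of a partition matroid, and $\nu\le1$ for $\ell=-\rho$. Repeat the algorithm and return the best of its outputs and a free profile. A failure costs at most $1$, so this is an efficient $(1-1/e)$-demand oracle.

For tightness, let $n$ indifferent agents each choose a set from a given family, and let $R$ be the fraction of elements covered. This is maximum coverage, for which any ratio above $1-1/e$ is NP-hard \citep{Feige}.
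\end{proof}

\subsection{Task Assignment: A Case with Feasibility Constraints}

In the model of \citet{BCM}, the principal matches $d$ tasks to $n$ agents and pays on success. An agent of type $t$ who is assigned task $j$ may shirk. He may instead pay a cost $c_{i,j}^t\ge0$ and succeed with probability $P_{i,j}^t$. Each success is worth $1$ to the principal.

\begin{corollary}\label{cor:tasks}
For any numbers of agents and tasks, a Bayesian incentive compatible and individually rational mechanism with expected profit at least $(1-\epsilon)\OPT$ can be executed in time polynomial in the input size and $1/\epsilon$.
\end{corollary}

\begin{proof}
Let $\cA_i=[d]\cup\{\bot\}$, let $\cF$ be the set of matchings, and let $R=0$. Let $\cX_{i,j}$ be the nonnegative $j$-th coordinate axis, and set
\[
V_i(x,j;t)=P^t_{i,j}x_j-c^t_{i,j},\qquad U_i(x,j;t)=P^t_{i,j}(1-x_j).
\]
For $\bot$, the only strategy is $0$ and both utilities vanish. For $x\in\cX_{i,j}$ we have $\max_bV_i(x,b;t)=(P^t_{i,j}x_j-c^t_{i,j})^+$. So~\eqref{eq:ic} with $t'=t$ says that effort is individually rational under every offered contract, and with $t'\neq t$ it is Bayesian incentive compatibility. A demand query is a minimum-cost bipartite matching problem.

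Compute $B=\max_i\sup u_i\in[0,1]$ by Theorem~\ref{thm:single}. If $B=0$, idling is optimal. Otherwise $\OPT\ge B$, because the principal may deal with one agent and idle the rest. Divide each $U_i$ by $B$ and apply Theorem~\ref{thm:main}. The loss is at most $\epsilon B\le\epsilon\,\OPT$.
\end{proof}

\section{The Hardness of Stronger Guarantees}\label{sec:hard}

\subsection{Dominant Strategies}

A mechanism is \emph{dominant-strategy} if~\eqref{eq:ic} holds for each agent $i$ conditional on every profile of the other reports.

\begin{theorem}\label{thm:pspace}
Consider unconstrained polyhedral instances with independent uniform types, two actions per agent, one state, no supplemental constraints, and a polynomial-time exact demand oracle.
\begin{enumerate}
\item[(a)] It is PSPACE-hard to decide whether the best dominant-strategy utility is $0$ or at least $0.99$.
\item[(b)] It is PSPACE-hard to approximate this utility within an additive $1/\poly(N)$, even if each $R(\cdot;\theta)$ is monotone and supermodular and depends on at most two actions.
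\end{enumerate}
\end{theorem}

Utilities in these instances are polynomially bounded, so the value of an efficient mechanism can be estimated by sampling. Theorem~\ref{thm:main} therefore has no dominant-strategy version unless $\mathrm{PSPACE}=\mathrm{BPP}$.

The proof uses the interactive proof for quantified Boolean formulas \citep{LFKN,Shamir}, in the form given by \citet{Shen}. Its soundness requires each message to be chosen without knowledge of the next challenge. Proof systems with no-signaling provers exploit this kind of ignorance \citep{IKM,KR}. Here it is enforced by truthfulness. We prove (a) now and defer (b) to Appendix~\ref{app:super}.

\begin{proof}[Proof of Theorem~\ref{thm:pspace}(a)]
Take a formula $Q_1r_1\cdots Q_kr_k\,\varphi$, where $\varphi$ is a CNF in which each variable occurs at most three times. Deciding such formulas is PSPACE-hard: in a general CNF, replace the occurrences of each variable by fresh innermost existential copies, tied to the original by a cycle of implications. Let $L=k(k+1)$. Let $\FF$ be a prime field with $300L\le|\FF|\le600L$, and put $\kappa=3/|\FF|$. Thus $\kappa L\le0.01$.

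\head{The Polynomials.}
Let $P_L(r)=\prod_{\text{clauses}}\big(1-\prod_{\text{literals }z}(1-z)\big)$ over $\FF$, reading $\neg r_j$ as $1-r_j$. Writing $P|_b$ for $P$ with $r_j=b$, define
\[
\forall_jP=P|_0P|_1,\qquad \exists_jP=1-(1-P|_0)(1-P|_1),\qquad \mathrm{Lin}_jP=(1-r_j)P|_0+r_jP|_1 .
\]
Let $O_1,\dots,O_L$ be the sequence $Q_1,\mathrm{Lin}_1,\dots,\mathrm{Lin}_k,\ \dots,\ Q_k,\mathrm{Lin}_1,\dots,\mathrm{Lin}_k$. Let $j(\ell)$ be the variable of $O_\ell$, and set $P_{\ell-1}=O_\ell P_\ell$. Linearization preserves values at Boolean points, so $P_0$ is the constant truth value of the formula. Linearization raises no individual degree, and quantifiers act only on multilinear polynomials. So every $P_\ell$ has degree at most $3$ in each variable.

\head{The Graph.}
Let $H$ be the set of univariate polynomials over $\FF$ of degree at most $3$. Form a layered graph $\Gamma$ with a source, layers $\{(\ell,h):h\in H\}$ for $\ell\in[L]$, and a sink. Include all arcs between consecutive layers. This graph has polynomial size.

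Fix $r\in\FF^k$. Set $\mathrm{out}(\ell,h)=h(r_{j(\ell)})$. Let $\mathrm{in}(\ell,h)$ be the value of the expression defining $O_\ell$, with $h(0),h(1)$ in place of $P|_0,P|_1$. Set $\mathrm{out}(\text{source})=1$ and $\mathrm{in}(\text{sink})=P_L(r)$. An arc $(e,e')$ is \emph{open} if $\mathrm{out}(e)=\mathrm{in}(e')$. This can be tested in polynomial time.

Let $h_\ell^*\in H$ be $P_\ell$ as a polynomial in its variable $j(\ell)$, with the other variables fixed to $r$. Then $\mathrm{in}(\ell,h^*_\ell)=P_{\ell-1}(r)$ and $\mathrm{out}(\ell,h^*_\ell)=P_\ell(r)$. If the formula is true, the \emph{honest path} through the vertices $(\ell,h^*_\ell)$ is therefore open. Call $(\ell,h)$ \emph{lucky} if $h\ne h^*_\ell$ but $\mathrm{out}(\ell,h)=P_\ell(r)$. We claim that
\begin{equation}\label{eq:lucky}
\text{if the formula is false, every open source--sink path contains a lucky vertex.}
\end{equation}
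On such a path, the source has $\mathrm{out}\ne P_0(r)$, and the vertex in layer $L$ has $\mathrm{out}=P_L(r)$. Let $(\ell,h)$ be its first vertex with $\mathrm{out}=P_\ell(r)$. The entering arc is open, so $\mathrm{in}(\ell,h)\ne P_{\ell-1}(r)$. Hence $h\ne h_\ell^*$, which proves~\eqref{eq:lucky}.

\head{The Instance.}
Each inner vertex $e=(\ell,h)$ is an agent with a uniform type in $\FF$. Let $r_j$ be the sum of the types of all agents in layers with $j(\ell)=j$. Each agent has actions $\{0,1\}$, strategy set $[0,1]$, and type-independent utilities
\begin{equation}\label{eq:gadget}
V_e(x,0)=x,\qquad V_e(x,1)=2x-1 .
\end{equation}
Let $U_e=-\kappa x$. Let $R=1$ if all agents on some open source--sink path take action $1$, and $R=0$ otherwise. To answer a demand query, compare a cheapest profile with a cheapest profile having $R=1$. The latter is found by a shortest-path computation with vertex lengths $(\rho_e(1)-\rho_e(0))^+$.

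Suppose that the formula is true. Give $x=a=1$ to the agents on the honest path, and $x=a=0$ to the rest. These actions are best responses. Since $h^*_\ell$ does not depend on $r_{j(\ell)}$, no agent's report affects his own outcome. The mechanism is dominant-strategy, and its utility is $1-\kappa L\ge0.99$.

Suppose that the formula is false, and take any dominant-strategy mechanism. Since $\max_bV_e(x,b)=x$, condition~\eqref{eq:ic} gives
\[
\E[x_e\mid t,\theta_{-e}]\ge\E[V_e(x_e,a_e)\mid t,\theta_{-e}]\ge\E[x_e\mid t',\theta_{-e}]\qquad\forall t,t'.
\]
So $\xi_e=\E[x_e\mid\theta]$ depends only on $\theta_{-e}$. Moreover, action $1$ is recommended only with $x_e=1$, so $\Pr[a_e=1\mid\theta]\le\xi_e$.

Conditional on $\theta_{-e}$, the polynomial $h^*_\ell$ is fixed and $r_{j(\ell)}$ is uniform. Distinct members of $H$ agree at no more than three points, so $e$ is lucky with probability at most $\kappa$. Therefore
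\begin{equation}\label{eq:luckycost}
\E\Big[\sum_{e\text{ lucky}}\xi_e\Big]\le\kappa\sum_e\E[\xi_e].
\end{equation}
By~\eqref{eq:lucky}, the left side is at least $\E[R]$. The right side equals $-\sum_e\E[U_e]$. So the utility is at most $0$, and giving everyone $x=a=0$ attains $0$.
\end{proof}

\subsection{Precision, Correlation and Externalities}

We return to Bayesian incentives. When types are correlated or there are externalities, the expectations in~\eqref{eq:ic} and~\eqref{eq:supp} are conditional on the agent's true type, with the others truthful and obedient.

\begin{theorem}\label{thm:sharp}
Each task below is \#P-hard under randomized polynomial-time Turing reductions. This holds for unconstrained polyhedral instances that have a valid mechanism, bounded utilities, and a reward depending on at most one action.
\begin{enumerate}
\item[(a)] Executing a valid $\epsilon$-optimal mechanism, when $\epsilon$ is written in binary.
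\item[(b)] Executing a valid $0.01$-optimal mechanism when types are correlated, even if the prior has an explicit density within $1\pm2^{-n}$ of uniform.
\item[(c)] Executing a valid $0.01$-optimal mechanism when types are independent, but one agent's utility depends affinely on the others' actions.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. It builds on the link between interim rules and counting found by \citet{GNR}, which \citet{DX16} carried over to persuasion. In (b) and (c), one exact incentive constraint magnifies an exponentially small quantity to constant size, so even coarse approximation is hard.

\section{Conclusion}

With independent types and no externalities, the many-agent problem reduces to single-agent problems and demand queries, and the reduction keeps incentives exact. Correlation, externalities, exponential precision and dominant strategies each rule out a theorem of the same generality.

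Our lower bounds concern the general model and leave room in particular applications. Theorem~\ref{thm:sharp} uses supplemental constraints, and Theorem~\ref{thm:pspace} uses rewards that depend directly on types. We do not know whether task assignment has a dominant-strategy approximation scheme, or a Bayesian one that is polynomial in both $n$ and $\log(1/\epsilon)$.

\appendix

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}

Drop the index $i$, and absorb the condition $\beta(\E_t[x])=\mu$ into $\cC_t$. The first two steps are those of \citet{GHWX}.

First, replace all strategies used with a given pair $(t,a)$ by their conditional mean. This preserves~\eqref{eq:supp} and the left side of~\eqref{eq:ic}. By Jensen's inequality, it neither raises the right side of~\eqref{eq:ic} nor lowers $u$. So one strategy $x_{t,a}$, used with probability $\pi_{t,a}$, suffices for each pair.

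Second, substitute $z_{t,a}=\pi_{t,a}x_{t,a}$ and write $w_{t,a}=(\pi_{t,a},z_{t,a})$. Obtain $\hat U,\hat V$ from $U,V$ by replacing each affine piece $\zeta\cdot x+\zeta_0$ with $\zeta\cdot z+\zeta_0\pi$. Write $\cX_a=\{x:G_ax\le g_a\}$. Let $Q$ be the set of $w$ that satisfy, for all $t,t',a$,
\begin{gather*}
\pi_{t,a}\ge0,\qquad G_az_{t,a}\le\pi_{t,a}g_a,\qquad \sum_a\pi_{t,a}=1,\qquad \sum_az_{t,a}\in\cC_t,\\
\sum_a\hat V(w_{t,a},a;t)\ge\sum_a\max_b\hat V(w_{t',a},b;t).
\end{gather*}
Let $\Phi(w)=\sum_{t,a}f(t)\hat U(w_{t,a},a;t)$, a concave function. With auxiliary variables for the maxima and minima, maximizing $\Phi$ over $Q$ is a linear program of polynomial size.

Call $w$ \emph{regular} if $\pi_{t,a}=0$ implies $z_{t,a}=0$. The regular points of $Q$ correspond exactly to the valid rules with one strategy per pair, and $\Phi$ is their utility. The new step is a form of facial reduction \citep{BW}. It is related to the use of inducible actions in \citet{CBCG}.

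\begin{lemma}\label{lm:prune}
Let $Q'\subseteq Q$ be given by a linear program. For a set $S$ of pairs, let $Q'(S)$ consist of the points of $Q'$ with $w_{t,a}=0$ for all $(t,a)\notin S$. In polynomial time one can find $S$ such that $Q'(S)$ contains every regular point of $Q'$. Moreover, either $Q'(S)$ is empty, or one finds $w^\circ\in Q'(S)$ with $\pi^\circ_{t,a}>0$ for all $(t,a)\in S$.
\end{lemma}

\begin{proof}
Start with all pairs in $S$. Stop if $Q'(S)$ is empty. Otherwise maximize $\pi_{t,a}$ over $Q'(S)$ for each $(t,a)\in S$. If some maximum is $0$, delete that pair and repeat. Every regular point of $Q'(S)$ has $w_{t,a}=0$ for that pair, so none is lost. If all maxima are positive, let $w^\circ$ be the average of the maximizers. There are at most $|\Theta||\cA|$ deletions.
\end{proof}

Apply Lemma~\ref{lm:prune} to $Q$. If $Q(S)$ is empty, there is no valid rule. Otherwise, for every $w\in Q(S)$ and $\tau\in(0,1]$, the point $(1-\tau)w+\tau w^\circ$ is regular. By concavity, its value is at least $(1-\tau)\Phi(w)+\tau\Phi(w^\circ)$. Hence $\sup u$ equals the value $\Phi^*$ of the linear program over $Q(S)$.

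If $\Phi^*$ is finite, take $w$ optimal and $\tau=\epsilon/(\epsilon+\Phi^*-\Phi(w^\circ))$. This gives an $\epsilon$-optimal rule in the stated time. Finally, apply Lemma~\ref{lm:prune} to $Q'=\{w\in Q:\Phi(w)\ge\Phi^*\}$. It either returns a regular point of $Q'$, which is an optimal rule, or shows that there is none. \qed

\section{Proof of Theorem~\ref{thm:pspace}(b)}\label{app:super}

Keep the agents from part (a), with their utilities $V_e$ and $U_e$, and write $\theta$ for their types. Add an agent $0$ whose type $\sigma$ is uniform on the set $\Sigma$ of inner vertices and arcs of $\Gamma$. His actions are $\{0,1\}$. His strategy set is the convex hull of the incidence vectors in $\{0,1\}^\Sigma$ of all source--sink paths. This is the unit-flow polytope of an acyclic graph, so it has a polynomial-size description. Set
\[
V_0(x,a;\sigma)=a\,x_\sigma,\qquad U_0=-a_0,\qquad
R=\begin{cases}a_0a_\sigma&\text{if $\sigma$ is a vertex},\\ a_0&\text{if $\sigma$ is an open arc},\\ 0&\text{if $\sigma$ is a closed arc}.\end{cases}
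\]
This reward is monotone and supermodular and depends on at most two actions.

Suppose that the formula is true. Give agent $0$ the incidence vector $x$ of the honest path, and recommend $a_0=x_\sigma$. Give agent $e$ the outcome $x_e=a_e=1$ if $e=\sigma$ and $e$ is on the honest path, and $x_e=a_e=0$ otherwise. No agent's report affects the strategy he faces, and all recommendations are best responses. We always have $R=a_0$, so the utility is $-\kappa L/|\Sigma|\ge-0.01/|\Sigma|$.

Suppose that the formula is false, and take any dominant-strategy mechanism. Fix one report $\sigma_0$, and let $v=\E[x_0\mid\theta,\sigma_0]$. This is a convex combination of paths. Condition~\eqref{eq:ic}, for type $\sigma$ against the report $\sigma_0$, gives $\Pr[a_0=1\mid\theta,\sigma]\ge v_\sigma$.

Let $\xi_e=\E[x_e\mid\theta,\sigma=e]$. As in part (a), $\xi_e$ does not depend on $\theta_e$, it is at least $\Pr[a_e=1\mid\theta,\sigma=e]$, and it satisfies~\eqref{eq:luckycost}. Thus $\E[a_0-R\mid\theta,\sigma]$ is at least $v_\sigma$ for a closed arc $\sigma$, and at least $(v_e-\xi_e)^+$ for a vertex $\sigma=e$. The principal's utility $W$ therefore satisfies
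\begin{align*}
-|\Sigma|\,W&\ge\E\Big[\sum_{\sigma\text{ closed}}v_\sigma+\sum_e(v_e-\xi_e)^++\kappa\sum_e\xi_e\Big]\\
&\ge\E\Big[\sum_{\sigma\text{ closed}}v_\sigma+\sum_{e\text{ lucky}}v_e\Big]\ \ge\ 1 .
\end{align*}
The second inequality uses~\eqref{eq:luckycost}. The third holds because, by~\eqref{eq:lucky}, every path has a closed arc or a lucky vertex. The two cases differ by at least $0.99/|\Sigma|$, and $|\Sigma|\le N$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

There is a single state. An \emph{informant} is an agent with one action, one strategy and zero utilities, so every rule for him is valid.

\head{Part (a).}
Given positive integers $w_1,\dots,w_k,b$, it is \#P-hard to compute the number $S$ of subsets of weight greater than $b$; this is the counting knapsack problem. Put $w_{k+1}=b+\frac12$ and $W=\sum_{i\le k+1}w_i$.

Create $k+1$ informants with uniform types in $\{0,1\}$. Add an agent $0$ with one type, utilities~\eqref{eq:gadget} on $[0,1]$, $U_0=0$, and $\cC_0=[0,j/2^{k+1}]$ for an integer $0\le j\le2^{k+1}$. Let $R=a_0\,(w\cdot\theta)/W$. Action $1$ is a best response exactly when $x=1$. So the achievable functions $\phi(\theta)=\Pr[a_0=1\mid\theta]$ are exactly those with $\sum_\theta\phi(\theta)\le j$.

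Let $\theta^\circ=(0,\dots,0,1)$. Exactly $B=S+2^k-1$ profiles are heavier than $\theta^\circ$. The weight of every other profile differs from that of $\theta^\circ$ by at least $\frac12$.
\begin{itemize}
\item If $j\le B$, all the mass $\phi(\theta^\circ)$ can be moved to heavier profiles.
\item If $j\ge B+1$, mass $1-\phi(\theta^\circ)$ can be moved to $\theta^\circ$ from lighter profiles and unused budget.
\end{itemize}
Each unit moved gains at least $1/(2^{k+2}W)$. Take $\epsilon=1/(3\cdot2^{k+2}W)$. An $\epsilon$-optimal mechanism then has $\phi(\theta^\circ)\le\frac13$ in the first case and $\phi(\theta^\circ)\ge\frac23$ in the second. Repeated runs on $\theta^\circ$ distinguish the cases, and binary search on $j$ finds $S$.

\head{Part (b).}
For $\theta$ uniform on $\{\pm1\}^k$, let $\mathrm{Kh}(w)=\E|w\cdot\theta|$. For integer $w$ we have
\[
\mathrm{Kh}((2w,1))=2\,\mathrm{Kh}(w)+\Pr[w\cdot\theta=0].
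\]
So computing $\mathrm{Kh}$ counts equal-sum partitions and is \#P-hard. Let $n=k+1$, and rescale $w$ so that $\|w\|_1\le\min\{0.01,2^{-n}\}$. All expectations below are over uniform $\theta$ and the mechanism's coins. Define
\[
m^*=\min\Big\{\E[(1+w\cdot\theta)s(\theta)]:\ 0\le s\le1,\ \E[s]=\tfrac12\Big\}=\frac{1-\mathrm{Kh}(w)}2 .
\]
The minimum is attained by taking $s=1,\frac12,0$ where $w\cdot\theta$ is negative, zero and positive, respectively. Suppose that we know $m^*\in[c-\eta,c]\subseteq[0,\frac12]$, as we do initially with $c=\eta=\frac12$. We show how to halve this interval. Put $\tau=(c-m^*)/\eta\in[0,1]$.

Create $k$ informants holding $\theta$, and an agent $0$ with one action and two equally likely types $\mathsf H,\mathsf L$. Given $\mathsf L$, the vector $\theta$ is uniform. Given $\mathsf H$, it has density $1+w\cdot\theta$ relative to uniform. Agent $0$'s strategy is $(s,z)\in[0,1]^2$. Let $R=0$ and
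\begin{align*}
V_0(s,z;\mathsf H)&=s+\eta z, & U_0(s,z;\mathsf H)&=0, & \cC_{0,\mathsf H}&=\{(c,0)\},\\
V_0(s,z;\mathsf L)&=0, & U_0(s,z;\mathsf L)&=z, & \cC_{0,\mathsf L}&=\{\tfrac12\}\times[0,1].
\end{align*}
Type $\mathsf H$ receives exactly $c$ when truthful. So the only conditions on the strategy $(s,z)$ used after the report $\mathsf L$ are
\begin{equation}\label{eq:knife}
\E[s]=\tfrac12,\qquad \E[(1+w\cdot\theta)(s+\eta z)]\le c .
\end{equation}
The principal's utility is $\E[z]/2$.

The minimizing $s$ together with $z\equiv\tau$ satisfies~\eqref{eq:knife}, so a valid mechanism exists and $\OPT\ge\tau/2$. Conversely, \eqref{eq:knife} implies $\E[(1+w\cdot\theta)z]\le\tau$, and hence $\E[z]\le\tau+0.01$. A valid $0.01$-optimal mechanism thus has $|\E[z]-\tau|\le0.02$.

By sampling the mechanism we learn $\tau$ within $0.03$, with exponentially small failure probability. This identifies one of $[0,\frac12]$, $[\frac14,\frac34]$, $[\frac12,1]$ that contains $\tau$, and so halves the interval for $m^*$. The endpoints stay dyadic and gain $O(1)$ bits. Since $m^*$ has a known denominator of polynomial bit length, polynomially many rounds determine it exactly.

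\head{Part (c).}
Modify the instance of part (b) by making all types independent and uniform. Give each former informant $j$ the actions $\pm1$, with utility $1$ if $a_j=\theta_j$ and $0$ otherwise. A valid mechanism must recommend $a_j=\theta_j$, and doing so satisfies his constraints. Replace the utility of type $\mathsf H$ by $(1+\sum_jw_ja_j)(s+\eta z)$. The conditions on the mechanism are again~\eqref{eq:knife}, so the same reduction applies. \qed

\end{document}
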